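\documentclass{amsart}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\g}{{\mathfrak g}}
\newcommand{\W}{{\mathcal W}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ann}{Ann}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Discriminants and partial fractions]
{The degree of the discriminant by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the formula of Feh\'er, N\'emethi and
Rim\'anyi for the equivariant class and the degree of the discriminant of
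an irreducible representation. The formula is read off from the partial
fraction expansion of one Hilbert series, without any cohomology theory.
The proof also gives their formula for the dual of an arbitrary smooth
projective variety with finitely many torus fixed points.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be the irreducible representation with highest weight $\lambda$ of
a connected reductive complex group $G$. The linear forms on $V$ whose
kernels are tangent to the closed orbit in $\P V$ make up a cone
$D_\lambda$, the {\em discriminant}. For $G=SL(2)$, for instance, it
consists of the binary forms with a repeated root. Feh\'er, N\'emethi and
Rim\'anyi \cite[Th.~5.2, 5.6]{fnr} wrote the equivariant class of
$D_\lambda$, and hence its degree, as a sum over the Weyl group. They
derived this from a fixed point formula for the dual of a smooth variety
\cite[Th.~4.2]{fnr}. Our aim is a simpler proof of these results (Theorems
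\ref{main}, \ref{short} and \ref{long}), including the cases where the
weight is not regular or the dual is not a hypersurface.

By the work of Katz \cite{katz} and Kleiman \cite{kleiman}, the degree of
the dual of a smooth variety is an integral of Chern classes. For
homogeneous spaces De~Concini and Weyman \cite{dw} proved that it is a
polynomial with non-negative coefficients in suitably shifted coordinates
of $\lambda$. The proof in \cite{fnr} evaluates an equivariant integral.
It is short once its tools are granted: equivariant classes of
subvarieties, Euler classes, the equivariant pushforward, the reflexivity
theorem, and the Berline--Vergne--Atiyah--Bott localization theorem.

We use none of these tools. Our main input is the Hilbert--Serre theorem on
the rationality of Hilbert series, applied to the coordinate ring of the
conormal variety. Its series depends on two variables $t$ and $q$. The
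poles in $t$ give the terms of the sum (Proposition~\ref{poles}), and the
behaviour at $q=1$ gives the class of the dual (Proposition~\ref{limit}).
Both statements are proved in full from textbook commutative algebra and
algebraic geometry. Cohomology appears only in Section~\ref{weight}, to
match the notation of \cite{fnr}.

The devices we combine are known. Reading equivariant classes from Hilbert
series goes back to Joseph \cite{joseph} and Rossmann \cite{rossmann}; see
also \cite[Ch.~8]{ms}. Modules supported on the dual variety underlie the
Cayley method of Gelfand, Kapranov and Zelevinsky \cite[Ch.~2]{gkz} and its
extension by Weyman \cite{weyman}. Degeneration to a normal cone is a
standard way to compare equivariant classes, see e.g.\
\cite[Prop.~3.1]{gk}. Proposition~\ref{poles} is an identity of the kind
supplied by the Lefschetz formula for coherent sheaves \cite{bfq}. The
point of this note is that the discriminant needs this identity only in
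large degrees, where it is a partial fraction expansion.

Sections \ref{hilbert}--\ref{dual} treat torus actions. In
Section~\ref{formulas} we specialize to the closed orbit; this last step
follows \cite{fnr} and is included for completeness.

\section{Degree and Hilbert series}\label{hilbert}

Varieties are complex and irreducible, and $\check V$ is the vector space
dual to $V$. Weights are written additively. Those of $GL(1)$ are integers.

\subsection{The class of a hypersurface}\label{weight}
Let a connected reductive group act linearly on $\check V$, and let $D$ be
an invariant hypersurface with irreducible equation $\Delta$. Then
$\Delta(gy)=\chi(g)\Delta(y)$ for a character $\chi$. Thus $D$ is the
divisor of an equivariant section of the trivial line bundle with fibre
$\C_\chi$, and its equivariant Poincar\'e dual is $c_1(\C_\chi)$. Under the
usual identification of classes of degree two with weights of a maximal
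torus,
\[ [D]=\chi. \]
The reader may take this as the definition of $[D]$. For the group $GL(1)$
it is the weighted degree of $\Delta$. As in \cite{fnr}, we set $[D]=0$ and
$\deg D=0$ for an invariant cone $D$ of codimension at least two.

\subsection{Poles of Hilbert series}
Let $A=\C[z_1,\dots,z_r]$ be graded either by $\Z$, with variables of
positive degree, or by $\Z^2$, with the degrees of the variables in an open
half-plane. We record a degree $j$ by the monomial $q^j$ and a bidegree
$(k,j)$ by $t^kq^j$. Let $m_i$ be the monomial of $z_i$. The Hilbert series
$H(M)$ of a finitely generated graded $A$-module is the generating function
of the dimensions of its homogeneous pieces. The Hilbert--Serre theorem
says that
\[ K(M):=H(M)\prod_{i=1}^r(1-m_i) \]
is a Laurent polynomial. (Apply induction on $r$ to the kernel and the
cokernel of multiplication by $z_r$.) So a module that is finite over fewer
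variables has fewer poles. We use this in two ways.

\begin{lemma}\label{hs}
{\rm (a)} If some of the variables act nilpotently on $M$, their factors
can be left out of the denominator $\prod(1-m_i)$ of $H(M)$.

{\rm (b)} In the $\Z$-graded case, if the support of $M$ has codimension at
least two, then $(1-q)^2$ divides $K(M)$.
\end{lemma}

\begin{proof}
In (a), $M$ is finitely generated over the remaining variables. In (b) we
may assume $M\ne0$. By graded Noether normalization of $A/\Ann M$, the
module is finitely generated over a polynomial ring in at most $r-2$
homogeneous elements of positive degree. So the pole of $H(M)$ at $q=1$ has
order at most $r-2$.
\end{proof}

\section{Calculation of the Hilbert series of the conormal variety}
\label{conormal}

Let $GL(1)$ act on $V$ with negative weights $-a_1,\dots,-a_N$. Let $x_i$
be the coordinates in an eigenbasis, and $y_i$ the dual coordinates on
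$\check V$. Let $X\subset V$ be an invariant cone such that $\P X$ is
smooth of dimension $n$ and has a finite set $F$ of fixed points.

Each $f\in F$ is a line in $V$. Let $X_f\supset f$ be the tangent space of
$X$ at the non-zero points of this line. Denote the weights of $X_f$ by
$-b_0,\dots,-b_n$, where $-b_0$ is the weight of $f$; we suppress their
dependence on $f$. The weights of $T_f\P X=\Hom(f,X_f/f)$ are then the
numbers $b_0-b_j$, $j\geq1$. At an isolated fixed point of a torus on a
smooth variety no tangent weight is zero \cite{iversen}, so
\begin{equation}\label{isolated}
b_j\ne b_0\qquad(j=1,\dots,n).
\end{equation}

The {\em conormal variety} $C\subset V\times\check V$ is the closure of
\[ \{(x,y)\ |\ x\in X\setminus0,\ \ y\text{ vanishes on }T_xX\}. \]
Its part $x\neq0$ is a vector bundle over $X\setminus0$. Hence $C$ is
irreducible of dimension $N$, it is smooth where $x\ne0$, and its tangent
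space at $(v,0)$, for $v\in f\setminus0$, is
\[ L_f=X_f\times X_f^\perp. \]
Since $C$ is invariant under $GL(1)$ and under rescaling of $x$, the domain
$R=\C[C]$ is bigraded by $\deg x_i=(1,-a_i)$ and $\deg y_i=(0,a_i)$. Its
part $R_k$ of degree $k$ in $x$ is a finitely generated graded module over
$\C[y]$. Let $K_k(q)=K(R_k)$ be the numerator of its Hilbert series, so
that
\begin{equation}\label{series}
H(R)\prod_{i=1}^N(1-q^{a_i})=\sum_{k\geq0}K_k(q)\,t^k.
\end{equation}
The ring $\C[L_f]$ is a polynomial ring, and for it the same product is
\begin{equation}\label{linear}
H(\C[L_f])\prod_{i=1}^N(1-q^{a_i})
=\prod_{j=0}^n\frac{1-q^{b_j}}{1-tq^{-b_j}}.
\end{equation}

\begin{proposition}\label{poles}
For all sufficiently large $k$,
\[
K_k(q)=\sum_{f\in F}q^{-kb_0}c_f,\qquad\text{where}\quad
c_f=(1-q^{b_0})\prod_{j=1}^n\frac{1-q^{b_j}}{1-q^{b_0-b_j}}.
\]
\end{proposition}

\begin{proof}
As a rational function of $t$ over $\Q(q)$, the series $H(R)$ can have
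poles only at the points $t=q^a$ with $a\in\{a_1,\dots,a_N\}$. Fix such an
$a$, and let $V_a\subset V\times0$ be the eigenspace of weight $-a$. We
claim that
\begin{equation}\label{claim}
H(R)-\sum_{f\in F,\ f\subset V_a}H(\C[L_f])
\quad\text{has no pole at }t=q^a.
\end{equation}

Write $u$ for the coordinates $x_i$ with $a_i=a$, and $z$ for all the other
coordinates on $V\times\check V$, so that $V_a=\{z=0\}$. Replace every
polynomial vanishing on $C$ by its part of lowest order in $z$. This
defines a subscheme $C'\subset V\times\check V$, the normal cone of
$C\cap V_a$ in $C$, with coordinate ring
$\gr R=\bigoplus_m(z)^mR/(z)^{m+1}R$. Each bidegree contains only finitely
many monomials, so $H(\gr R)=H(R)$.

On the open set $u\ne0$ the variety $C$ is smooth, and $C\cap V_a$ is the
disjoint union of the punctured lines $f\setminus0$ with $f\in F$,
$f\subset V_a$. This holds as schemes: by \eqref{isolated} we have
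$L_f=f\oplus(L_f\cap\{u=0\})$, so the tangent space $L_f\cap V_a$ of the
intersection is just $f$. The normal cone of a smooth subvariety of a
smooth variety is its normal bundle, whose fibre here is $L_f\cap\{u=0\}$.
Therefore, on $u\neq0$, the scheme $C'$ is the disjoint union of the linear
spaces $L_f$. In other words, the kernel and the cokernel of the
restriction map
\[ \gr R\longrightarrow\bigoplus_{f\in F,\ f\subset V_a}\C[L_f] \]
are supported on $u=0$. The variables $u$ act nilpotently on them, and
Lemma~\ref{hs}(a) gives \eqref{claim}.

By \eqref{isolated}, the polar part of \eqref{linear} at $t=q^{b_0}$ is
$c_f/(1-tq^{-b_0})$. So \eqref{claim} determines all polar parts of
\eqref{series}:
\[
\sum_{k\geq0}K_k(q)\,t^k
=\sum_{f\in F}\frac{c_f}{1-tq^{-b_0}}+(\text{a polynomial in }t).
\]
Now compare the coefficients of $t^k$.
\end{proof}

\section{The class of the dual of a smooth variety}\label{dual}

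The cone $\check X\subset\check V$ over the dual variety of $\P X$ is the
projection of $C$, so $R_0=\C[\check X]$. The fibres of this projection
contain lines, hence $\check X\ne\check V$. Any one of the modules $R_k$
determines the integer $[\check X]$.

\begin{proposition}\label{limit}
For every $k\geq0$ we have
$\displaystyle\lim_{q\to1}\frac{K_k(q)}{1-q}=[\check X]$.
\end{proposition}

\begin{proof}
The module $R_k$ is supported on $\check X$. If $\check X$ is not a
hypersurface, the limit is $0$ by Lemma~\ref{hs}(b). Otherwise let $\Delta$
be its irreducible equation, of weighted degree $d=[\check X]$, and put
$\Delta_i=\partial\Delta/\partial y_i$. Number the coordinates so that
$\Delta_1\ne0$. For reasons of degree $\Delta$ does not divide $\Delta_1$.

We recall a classical computation (cf.\ \cite[Ch.~1]{gkz}). Let
$(\dot x,\dot y)$ be tangent to $C$ at a general point $(x,y)$.
Differentiating $\langle y,x\rangle=0$ and using $\langle y,\dot x\rangle=0$,
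we get $\langle\dot y,x\rangle=0$. By generic smoothness $\dot y$ runs over
the whole tangent hyperplane of $\check X$ at $y$. So $x$ is a non-zero
multiple of the gradient of $\Delta$ at $y$, and in $R$ we have
\[ x_1\ne0,\qquad \Delta_1x_i=\Delta_ix_1\quad(i=1,\dots,N). \]

It follows that $R_k/x_1^kR_0$ is killed by the coprime polynomials
$\Delta$ and $\Delta_1^k$, so Lemma~\ref{hs}(b) applies to it. As $R$ is a
domain, $x_1^kR_0$ is a shifted copy of $\C[y]/(\Delta)$. Hence
\[ K_k(q)\equiv q^{-ka_1}(1-q^d)\pmod{(1-q)^2}.\qedhere \]
\end{proof}

Divide the identity of Proposition~\ref{poles} by $1-q$ and let $q\to1$.
The result is
\begin{equation}\label{circle}
[\check X]=\sum_{f\in F}b_0\prod_{j=1}^n\frac{b_j}{b_0-b_j}.
\end{equation}
To state it for any torus, write $\omega(f)$ for the weight of a fixed line
$f$, and $\W(E)$ for the multiset of weights of a representation $E$.

\begin{theorem}[{\cite[Th.~4.2, Rem.~4.3]{fnr}}]\label{main}
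Let $V$ be a representation of a torus $T$, and let $X\subset V$ be an
invariant cone such that $\P X$ is smooth and has a finite set $F$ of fixed
points. Then
\[
[\check X]=-\sum_{f\in F}\omega(f)
\prod_{\beta\in\W(T_f\P X)}\frac{\omega(f)+\beta}{-\beta}.
\]
In particular the sum vanishes if $\check X$ is not a hypersurface.
\end{theorem}

\begin{proof}
Adjoining the scalars to $T$ changes neither $F$ nor the weights $\beta$,
so we may assume that $T$ contains them. Both sides are rational functions
on the Lie algebra of $T$. Consider the one-parameter subgroups on which
the different weights of $V$ take different negative values. They have the
same fixed points as $T$, and for each of them the formula is
\eqref{circle}, with $\omega(f)=-b_0$ and $\beta=b_0-b_j$. These subgroups
are the lattice points of a non-empty open cone, so they are Zariski dense.
\end{proof}

\begin{example}
Let $\P X$ be the rational normal curve of degree $m\geq2$, and let the
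weights on $\check V$ be $a,a+1,\dots,a+m$. At the two fixed points
$(b_0,b_1)$ equals $(a,a+1)$ and $(a+m,a+m-1)$. Then \eqref{circle} gives
\[ -a(a+1)+(a+m)(a+m-1)=(2m-2)a+m(m-1). \]
So the discriminant of a binary form has degree $2m-2$ and is isobaric of
weight $m(m-1)$.
\end{example}

\section{Class and degree formulas for the discriminant}\label{formulas}

Let $G$, $V$ and $\lambda$ be as in the Introduction. Let $T$ be a maximal
torus, $W$ the Weyl group and $R^-(G)$ the set of negative roots, and write
$\g_\beta$ and $H_\beta$ for the root space and the coroot of $\beta$. Let
$v$ be a highest weight vector and $\P X=G[v]$, so that
$D_\lambda=\check X$. The set $R^-(G)$ is the disjoint union of
\[
T_\lambda=\{\beta\in R^-(G)\,|\,\langle H_\beta,\lambda\rangle<0\}
\quad\text{and}\quad
O_\lambda=\{\beta\in R^-(G)\,|\,\langle H_\beta,\lambda\rangle=0\}.
\]

\begin{theorem}[Short version, {\cite[Th.~5.2]{fnr}}]\label{short}
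Put $T_{w\lambda}=wT_\lambda$ for $w\in W$. Then
\[
[D_\lambda]=-\sum_{\mu\in W\lambda}\mu
\prod_{\beta\in T_\mu}\frac{\mu+\beta}{-\beta}.
\]
\end{theorem}

\begin{proof}
For $\mu\in W\lambda$ let $v_\mu$ span the weight space of $\mu$. By the
Bruhat decomposition every point of $\P X$ is of the form $[gv_\mu]$, with
$g$ in the unipotent radical of the Borel subgroup. The difference
$gv_\mu-v_\mu$ involves only weights higher than $\mu$, so $gv_\mu$ is a
weight vector only if it equals $v_\mu$. Thus the fixed points of $T$ are
the points $[v_\mu]$.

The tangent space of $X$ at $v$ is
$\C v+\g v=\C v\oplus\bigoplus_{\beta\in R^-(G)}\g_\beta v$. By the
representation theory of $\mathfrak{sl}_2$, $\g_\beta v=0$ exactly when
$\langle H_\beta,\lambda\rangle=0$. So the tangent weights of $\P X$ at
$[v]$ are $T_\lambda$, and those at $[v_{w\lambda}]$ are $wT_\lambda$. In
particular $T_\mu$ is well defined. Now apply Theorem~\ref{main}.
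\end{proof}

Let $W_\lambda\leq W$ be the stabilizer of $\lambda$, and put
$\varepsilon(\lambda)=(-1)^{|O_\lambda|}$.

\begin{theorem}[Symmetric version, {\cite[Th.~5.6]{fnr}}]\label{long}
We have
\[
[D_\lambda]=-\frac{\varepsilon(\lambda)}{|W_\lambda|}\sum_{w\in W}
w\Big(\lambda\prod_{\beta\in R^-(G)}\frac{\lambda+\beta}{-\beta}\Big).
\]
\end{theorem}

\begin{proof}
We use the degree argument of \cite{fnr}. Let $r=|O_\lambda|$, and let
$\sigma_i$ be the $i$th elementary symmetric polynomial of the roots in
$O_\lambda$. The group $W_\lambda$ is the Weyl group of the root system
$\pm O_\lambda$. So $\sigma_r$ is alternating under $W_\lambda$ and divides
every alternating polynomial. Consequently the antisymmetrization of
$\sigma_i$ vanishes for $i<r$, and
\[
\sum_{w\in W_\lambda}w\prod_{\beta\in O_\lambda}\frac{\lambda+\beta}{-\beta}
=\frac{\varepsilon(\lambda)}{\sigma_r}\sum_{i=0}^r\lambda^{r-i}
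\sum_{w\in W_\lambda}\sgn(w)\,w\sigma_i
=\varepsilon(\lambda)|W_\lambda|.
\]
Since $W_\lambda$ preserves $\lambda$ and $T_\lambda$, each coset
$wW_\lambda$ contributes to the sum over $W$ exactly
$\varepsilon(\lambda)|W_\lambda|$ times the term $\mu=w\lambda$ of the sum
in Theorem~\ref{short}.
\end{proof}

\begin{corollary}
If $G$ is semisimple, then
\[
\deg D_\lambda=-\frac{\varepsilon(\lambda)}{|W_\lambda|}\sum_{w\in W}
w\Big((\lambda-1)\prod_{\beta\in R^-(G)}\frac{\lambda+\beta-1}{-\beta}\Big).
\]
\end{corollary}

\begin{proof}
Let a further factor $GL(1)$ act on $V$ by scalars, with weight $s$. The
highest weight becomes $\lambda+s$. As $G$ has no non-trivial characters,
the class of the discriminant for $G\times GL(1)$ is $-s\deg D_\lambda$.
Apply Theorem~\ref{long} and put $s=-1$.
\end{proof}

\end{document}
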